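\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\fBr}{\mathfrak{Br}}
\newcommand{\fAlg}{\mathfrak{Alg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
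\newcommand{\et}{\textup{\'et}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\angled}[1]{\langle #1\rangle}
\newcommand{\blank}{\text{--}}

\title[The Vanishing of the Higher Brauer Groups]{Fully Dualizable $\E_{n}$-Algebras and the Vanishing of the Higher Brauer Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth and proper $\E_{2}$-algebra over a connective commutative ring spectrum $R$ is finite \'etale. We deduce that for $n \geq 2$ the fully dualizable objects of Haugseng's Morita $(\infty,n+1)$-category of $\E_{n}$-algebras over $R$ are finite \'etale, and that $R$ is the only invertible one. Thus the higher Brauer groups $\Br_{n}(R)$ vanish for all $n \geq 2$. This completes the computation of Haugseng's Brauer spectrum, shows that the higher Brauer spaces do not satisfy \'etale descent, and disproves their conjectural description by \'etale cohomology. We also show that the classification of smooth and proper $\E_{2}$-algebras fails over a $2$-periodic base.
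\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine which $\E_{n}$-algebras over a connective commutative ring spectrum are invertible in the higher Morita category, and which can be fully dualizable. The answer is the same for all $n \geq 2$. We first state the results, and then explain what they say about higher Brauer groups and about topological field theories.

\subsection{Summary of Results}

Let $R$ be a commutative ring spectrum. Haugseng \cite{Hau} constructs a symmetric monoidal $(\infty,n+1)$-category $\fAlg_{n}(\Mod_{R})$ of $\E_{n}$-algebras over $R$ and iterated bimodules. Its invertible objects form a space $\fBr_{n}(R)$, and the $n$th \emph{Brauer group} of $R$ is $\Br_{n}(R) := \pi_{0}\fBr_{n}(R)$. His description of the mapping $(\infty,n)$-categories \cite[Theorem 1.3]{Hau} gives equivalences
\[ \Omega\fBr_{n}(R) \simeq \fBr_{n-1}(R), \]
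so these spaces form a \emph{Brauer spectrum} with $\pi_{-n} = \Br_{n}(R)$. That theorem says nothing about the new group $\Br_{n}(R)$ that appears at each stage.

Our first main result, proved in \S\ref{subsec:class}, describes the objects in question up to equivalence of algebras, and not merely up to Morita equivalence:

\begin{thm}\label{thm:morita}
Let $R$ be a connective commutative ring spectrum, and let $A$ be an $\E_{n}$-algebra over $R$ with $n \geq 2$.
\begin{enumerate}[(i)]
\item If $A$ is $(n+1)$-dualizable in $\fAlg_{n}(\Mod_{R})$, then $A$ is finite \'etale over $R$.
\item $A$ is invertible in $\fAlg_{n}(\Mod_{R})$ if and only if the unit $R \to A$ is an equivalence.
\end{enumerate}
\end{thm}

This sharpens the delooping theorem, by identifying which delooping occurs:

\begin{thm}\label{thm:brauer}
Let $R$ be a connective commutative ring spectrum. Then $\Br_{n}(R) = 0$ for all $n \geq 2$. Hence $\fBr_{n}(R)$ is the connected delooping of $\fBr_{n-1}(R)$ for all $n \geq 2$, and the Brauer spectrum of $R$ has no homotopy below degree $-1$.
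\end{thm}

The main input is a rigidity theorem that makes no mention of Morita categories. We prove it in \S\ref{sec:smooth}.

\begin{thm}\label{thm:smooth}
Let $R$ be a connective commutative ring spectrum. An $\E_{2}$-algebra over $R$ is finite \'etale if and only if its underlying associative algebra is smooth and proper over $R$.
\end{thm}

There is no connectivity assumption on the algebra here, and this is the source of the difficulty. An algebra $A$ over a field that has homotopy in both positive and negative degrees has no evident residue field, so the usual arguments with minimal resolutions do not apply. We construct a residue field as a simple object in the heart of the t-structure generated by $A$. Properness produces the simple object, the $\E_{2}$-structure makes it an algebra, and smoothness forces it to be one-dimensional and to split off.

Finally, in \S\ref{subsec:periodic} we show that the hypothesis on the base cannot be dropped from Theorem~\ref{thm:smooth}:

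\begin{thm}\label{thm:periodic}
Let $R = \CC[u^{\pm 1}]$ with $u$ in degree $2$. There is a smooth and proper $\E_{2}$-algebra $A$ over $R$ with $\pi_{*}A \cong \CC[u^{\pm 1}][x]/(x^{2})$.
\end{thm}

This example does not give a non-zero Brauer class (see Remark~\ref{rmk:trivial}). We do not know whether $\Br_{n}(R)$ can be non-zero when $n \geq 2$ and $R$ is not connective.

\subsection{Higher Brauer Groups}

For connective $R$, the space $\fBr_{1}(R)$ was computed by To\"en \cite{Toen} and Antieau--Gepner \cite{AG}, who showed that it satisfies \'etale descent and is \'etale-locally connected. Together with their work, Theorem~\ref{thm:brauer} gives all the homotopy groups of the Brauer spectrum.

In \cite[\S 1.2]{Hau} Haugseng asks whether these two properties of $\fBr_{1}$ persist for $n > 1$, and puts forward, as an optimistic conjecture, the formula
\begin{equation}\label{eq:conj}
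\Br_{n}(R) \cong H^{n}_{\et}(R;\Z) \times H^{n+1}_{\et}(R;\Gm).
\end{equation}
Local connectedness is immediate from Theorem~\ref{thm:brauer}. We settle the other two points in \S\ref{subsec:descent}:

\begin{cor}\label{cor:descent}
For every $n \geq 2$, the functor $\fBr_{n}$ fails to satisfy Galois descent for finite fields, and the formula \eqref{eq:conj} is false for $R = \RR$.
\end{cor}

\subsection{Topological Quantum Field Theories}

According to the Cobordism Hypothesis \cite{LurieCob}, the $(n+1)$-dualizable $\E_{n}$-algebras are those that define framed extended field theories of dimension $n+1$. Lurie proposed a criterion for this in terms of factorization homology. It has been proved by Bustillo Vazquez \cite{BV} and by Scheimbauer--Steffens--Stewart \cite{SSS}. The latter authors work in a Morita category $\mathfrak{u}\mathrm{Mor}_{n}$ built from factorization algebras, whose comparison with Haugseng's they leave to future work. Theorem~\ref{thm:smooth} lets us find all the algebras that satisfy the criterion:

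\begin{cor}\label{cor:tqft}
Let $R$ be a connective commutative ring spectrum and let $n \geq 2$. An $\E_{n}$-algebra over $R$ is $(n+1)$-dualizable in $\mathfrak{u}\mathrm{Mor}_{n}(\Mod_{R})$ if and only if it is finite \'etale. It is invertible there if and only if it is equivalent to $R$ as an algebra.
\end{cor}

In particular, Theorem~\ref{thm:brauer} does not depend on the choice between the two models. Our proofs of Theorems~\ref{thm:morita}--\ref{thm:periodic} do not use the criterion.

\subsection{Related Work}

The papers \cite{BV,SSS} also prove a criterion for invertibility conjectured by Brochier--Jordan--Safronov--Snyder \cite{BJSS}. Using it, Scheimbauer and Van Dyke \cite[\S 2.5]{SVD} show that a \emph{commutative} algebra is invertible only if it is the unit; this is the closest earlier result to Theorem~\ref{thm:morita}(ii) that we know. Gwilliam and Scheimbauer \cite{GS} proved that $(n+1)$-dualizable algebras are trivial in the Morita category of \emph{pointed} bimodules. Their argument depends on the pointings, which are absent here. We are not aware of an earlier computation of $\Br_{n}(R)$ for $n \geq 2$.

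Theorem~\ref{thm:smooth} has predecessors for algebras whose homotopy lies on one side of zero. These come from the amplitude inequalities of J\o rgensen \cite{Jor} for chain algebras and of Schmidt \cite[\S 3.4]{Sch} for simply connected cochain algebras, and our degree counts in \S\ref{subsec:simple} are variants of these Auslander--Buchsbaum arguments. Naumann and Pol \cite{NP} prove that \emph{separable} commutative algebras that are perfect over a connective base are finite \'etale; separability is a priori much stronger than smoothness. The t-structure generated by an object goes back to \cite{AJS}. Regular bimodules, which we use in \S\ref{sec:dual}, are also a key tool in \cite{SSS}. Theorem~\ref{thm:periodic} is a short deduction from Dyckerhoff's work \cite{Dyc} on matrix factorizations.

\subsection{Overview}

In \S\ref{sec:smooth} we prove Theorem~\ref{thm:smooth}, in a form that needs less than smoothness. In \S\ref{sec:dual} we verify this weaker hypothesis for the fully dualizable objects of $\fAlg_{n}(\Mod_{R})$ by a formal argument with traces, and deduce Theorem~\ref{thm:morita}. In \S\ref{sec:brauer} we draw the consequences for Brauer groups and construct the periodic example.

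\subsection{Notation and Terminology}

We use $\infty$-categories as in \cite{HA}, and follow \cite{Hau} for Morita categories and for set-theoretic conventions.
\begin{itemize}
\item Gradings are homological, and a spectrum is \emph{discrete} if its homotopy lies in degree $0$. We write $[X,Y]$ for the homotopy classes of maps from $X$ to $Y$.
\item An associative $R$-algebra $A$ is \emph{proper} if it is perfect over $R$, and \emph{smooth} if it is perfect over $A^{e} := A \otimes_{R} A^{\op}$.
\item For $n \geq 2$ and $R$ connective, an $\E_{n}$-algebra $A$ is \emph{finite \'etale} if it is a finitely generated projective $R$-module and $\pi_{0}A$ is \'etale over $\pi_{0}R$. Such an algebra underlies a commutative $R$-algebra, by \cite[Theorem 7.5.0.6]{HA}.
\item A \emph{geometric point} of $R$ is a map of commutative ring spectra from $R$ to an ordinary algebraically closed field.
\end{itemize}

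\section{Smooth and Proper $\E_{2}$-Algebras}\label{sec:smooth}

The bulk of this section is devoted to the following result:

\begin{thm}\label{thm:field}
Let $k$ be an algebraically closed field and let $A$ be a proper $\E_{2}$-algebra over $k$. Suppose that every left $A$-module $N$ with $\dim_{k}\pi_{*}N = 1$ is perfect. Then $A$ is discrete, and $\pi_{0}A \cong k^{r}$ for some $r \geq 0$.
\end{thm}

We set up the t-structure in \S\ref{subsec:tstr} and analyze the simple objects of its heart in \S\ref{subsec:simple}, where we also prove the theorem. In \S\ref{subsec:connective} we pass to a general connective base.

\subsection{The t-Structure Generated by the Unit}\label{subsec:tstr}

In this subsection $B$ is an associative algebra over a field $k$, and $\cC := \LMod_{B}$.

\begin{defn}\label{defn:tstr}
Let $\cC_{\geq 0}$ be the smallest full subcategory of $\cC$ that contains $B$ and is closed under colimits and extensions. By \cite[Proposition 1.4.4.11]{HA} it is the connective part of a t-structure. We write $\cC^{\heartsuit}$ for the heart and $H_{i}(X) \in \cC^{\heartsuit}$ for the homology objects of $X$. We reserve $\pi_{i}X = [\Sigma^{i}B,X]$ for the homotopy groups of the underlying spectrum.
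\end{defn}

A module $X$ lies in $\cC_{\leq 0}$ if and only if $\pi_{i}X = 0$ for $i > 0$. Thus $\cC_{\leq 0}$ is closed under filtered colimits, and $\cC^{\heartsuit}$ is a Grothendieck abelian category whose filtered colimits are computed in $\cC$. For $X \in \cC^{\heartsuit}$ we have $\pi_{0}X \cong \Hom(H_{0}(B),X)$. Note that objects of the heart may have homotopy in negative degrees.

\begin{lemma}\label{lem:tstr}\
\begin{enumerate}[(i)]
\item The functor $\pi_{0}$ is left exact on $\cC^{\heartsuit}$, and is non-zero on every non-zero object. If $X \in \cC_{\leq m}$, then $\pi_{m}X \cong \pi_{0}H_{m}(X)$.
\item If $\pi_{i}B = 0$ for $i < b$ and $X \in \cC_{\geq m}$, then $\pi_{i}X = 0$ for $i < m+b$.
\item Suppose $\pi_{i}B = 0$ for $i \ll 0$, and let $X$ be a non-zero perfect module. Then there is an $m$ such that $X \in \cC_{\geq m}$ and $H_{m}(X) \neq 0$. Moreover, $H_{m}(X)$ is not a directed union of proper subobjects.
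\end{enumerate}
\end{lemma}

\begin{proof}
Left exactness holds because $\pi_{0}$ is corepresentable on the heart. An object of the heart with $\pi_{0} = 0$ lies in $\cC_{\geq 0} \cap \cC_{\leq -1}$, and so is zero. The last part of (i) follows from the fibre sequence $\Sigma^{m}H_{m}(X) \to X \to \tau_{\leq m-1}X$.

For (ii), observe that the modules with no homotopy below degree $b$ include $B$ and are closed under colimits and extensions.

For (iii), the union of the $\cC_{\geq m}$ is a thick subcategory containing $B$, so it contains $X$. Their intersection is zero by (ii). Hence there is a largest $m$ with $X \in \cC_{\geq m}$, and then $H_{m}(X) \neq 0$. For $Y$ in the heart we have $\Hom(H_{m}(X),Y) \cong [X,\Sigma^{m}Y]$, which commutes with filtered colimits in $Y$. So if $H_{m}(X)$ is a directed union of subobjects, its identity factors through one of them.
\end{proof}

The next observation is where properness will be used to find a residue field.

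\begin{lemma}\label{lem:socle}
If $Q \in \cC^{\heartsuit}$ is non-zero and $\pi_{0}Q$ is finite-dimensional, then $Q$ has a simple subobject.
\end{lemma}

\begin{proof}
Choose a non-zero subobject $Q' \subseteq Q$ with $\dim_{k}\pi_{0}Q'$ minimal. By Lemma~\ref{lem:tstr}(i) there is a non-zero map $H_{0}(B) \to Q'$; let $S$ be its image. If $S' \subseteq S$ is non-zero, then the inclusions $\pi_{0}S' \subseteq \pi_{0}S \subseteq \pi_{0}Q'$ are equalities by minimality. The epimorphism $H_{0}(B) \to S$ therefore factors through $S'$, and so $S' = S$.
\end{proof}

We will also need the following standard fact:

\begin{lemma}\label{lem:aug}
If $\pi_{i}B = 0$ for $i > 0$ and $\pi_{0}B = k$, then there is a map of associative $k$-algebras $B \to k$.
\end{lemma}

\begin{proof}
Represent $B$ by a dg-algebra $B_{\bullet}$ \cite[Proposition 7.1.4.6]{HA}, and choose a complement $W$ to $d(B_{0})$ in $B_{-1}$. Then $k\cdot 1 \oplus W \oplus \bigoplus_{i \leq -2}B_{i}$ is a quasi-isomorphic dg-subalgebra. Its projection to degree $0$ is a map of dg-algebras.
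\end{proof}

\subsection{Simple Objects}\label{subsec:simple}

Throughout this subsection $k$ and $A$ are as in Theorem~\ref{thm:field}. We put $\cM := \LMod_{A}$, with the t-structure of Definition~\ref{defn:tstr}, and $L := H_{0}(A)$.

Since $A$ is an $\E_{2}$-algebra, $\cM$ is a monoidal $\infty$-category with unit $A$, whose tensor product $\otimes$ preserves colimits in each variable \cite[\S 7.1.2]{HA}. It follows that $\cM_{\geq 0}$ is closed under $\otimes$. By \cite[Example 2.2.1.10]{HA} the heart is then monoidal, with unit $L$ and with the right exact product $X \boxtimes Y := H_{0}(X \otimes Y)$, and the inclusion $\cM^{\heartsuit} \to \cM$ is lax monoidal.

\begin{lemma}\label{lem:algebra}
Every simple object $S$ of $\cM^{\heartsuit}$ has the structure of an associative algebra in $\cM$, whose unit $q \colon A \to S$ induces an epimorphism $L \to S$.
\end{lemma}

\begin{proof}
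By Lemma~\ref{lem:tstr}(i) there is a non-zero map $p \colon L \to S$, and this is an epimorphism. Let $J$ be its kernel. The map $J \boxtimes S \to L \boxtimes S = S$ vanishes, since its composite with the epimorphism $J = J \boxtimes L \to J \boxtimes S$ is $p|_{J}$. By right exactness, $p \boxtimes S \colon S \to S \boxtimes S$ is an isomorphism. It agrees with $S \boxtimes p$, as both give $p \boxtimes p$ when precomposed with $p$. Its inverse is thus a multiplication on $S$ with two-sided unit $p$. This is associative, as we can check after precomposing with the epimorphism $p^{\boxtimes 3}$. Finally, lax monoidal functors preserve algebras.
\end{proof}

\begin{notation}\label{not:N}
Given such an $S$, let $K$ be its underlying associative $k$-algebra. Put $\cN := \LMod_{S}(\cM)$, and let $U \colon \cN \to \cM$ be the forgetful functor. The free module $S$ is a compact generator of $\cN$. By \cite[Theorem 7.1.2.1]{HA} we may therefore identify $\cN$ with $\LMod_{K}$, so that $S$ corresponds to $K$ and $U$ preserves homotopy groups. We give $\cN$ the t-structure of Definition~\ref{defn:tstr}.
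\end{notation}

\begin{propn}\label{propn:onedim}
Let $S$ be a simple object of $\cM^{\heartsuit}$ such that $\pi_{0}S$ is finite-dimensional. Then $K \simeq k$. In particular, $S$ is a perfect $A$-module and $\cN \simeq \Mod_{k}$.
\end{propn}

\begin{proof}
The functor $U$ preserves colimits and takes $K$ into $\cM_{\geq 0}$, so it is right t-exact. It preserves homotopy groups, so it is left t-exact and conservative. On hearts it is therefore exact and conservative, and it preserves filtered colimits.

Since $UK = S$ is simple, $K$ is a simple object of $\cN^{\heartsuit}$. Every non-zero object of $\cN^{\heartsuit}$ receives a non-zero map from $K$, so $K$ is the only simple object. By Schur's lemma $\pi_{0}K$ is a division algebra. It is finite-dimensional, hence $\pi_{0}K = k$. Moreover, $\pi_{i}K = 0$ for $i > 0$, and $\pi_{i}K = 0$ for $i \ll 0$ by Lemma~\ref{lem:tstr}(ii) applied to $A$. Let $c \leq 0$ be the least integer with $\pi_{c}K \neq 0$. We must show that $c = 0$.

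By Lemma~\ref{lem:aug} there is a $K$-module $N$ with $\pi_{*}N = k$ in degree $0$. By hypothesis $UN$ is perfect over $A$. Applying Lemma~\ref{lem:tstr}(iii) to $UN$ and using the properties of $U$ above, we find an $m$ such that $N \in \cN_{\geq m}$ and $H_{m}(N)$ is non-zero and not a directed union of proper subobjects. We have $m \leq 0$ because $N \in \cN_{\leq 0}$. By Zorn's lemma $H_{m}(N)$ has a maximal proper subobject, so there is an epimorphism $H_{m}(N) \to K$.

Let $F$ be the fibre of the composite $N \to \Sigma^{m}H_{m}(N) \to \Sigma^{m}K$. Then $F \in \cN_{\geq m-1}$, and $H_{m-1}(F)$ is the cokernel of $H_{m}(N) \to K$, which is zero. Thus $F \in \cN_{\geq m}$. Lemma~\ref{lem:tstr}(ii), now applied to $K$, gives $\pi_{m+c-1}F = 0$. Hence
\[ \pi_{m+c}N \longrightarrow \pi_{m+c}\Sigma^{m}K = \pi_{c}K \]
is surjective, and so $\pi_{m+c}N \neq 0$. This forces $m+c = 0$. As $m$ and $c$ are both non-positive, $c = 0$.
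\end{proof}

\begin{propn}\label{propn:split}
Let $S$ be as in Proposition~\ref{propn:onedim}, and let $i \colon \Sigma^{t}S \to A$ be a non-zero map in $\cM$ with $t \geq 0$. Then $t = 0$, and $i$ is a split monomorphism.
\end{propn}

\begin{proof}
Let $V$ be the right adjoint of $U$, put $G := UV$, and let $\epsilon \colon G \to \id$ be the counit. Then $G$ is right adjoint to $S \otimes \blank$. If $\mathrm{ev}$ denotes the counit of the latter adjunction, then $\epsilon_{X} \simeq \mathrm{ev}_{X} \circ (q \otimes G(X))$. In particular
\[ \pi_{l}G(X) \cong [\Sigma^{l}S,X], \]
and on homotopy groups $\epsilon_{X}$ is precomposition with $q$. Since $S$ is perfect, $G$ preserves colimits.

The map $\mathrm{ev}_{A} \otimes X$ is adjoint to a natural map $\alpha_{X} \colon G(A) \otimes X \to G(X)$, and the formula for $\epsilon$ gives $\epsilon_{X} \circ \alpha_{X} \simeq \epsilon_{A} \otimes X$. The map $\alpha_{X}$ is an equivalence for $X = A$. Both sides preserve colimits, so it is an equivalence for all $X$.

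By adjunction, $i$ corresponds to a non-zero map $j \colon \Sigma^{t}S \to V(A)$ in $\cN$ with $\epsilon_{A} \circ Uj \simeq i$. Under $\cN \simeq \Mod_{k}$ the source of $j$ is $\Sigma^{t}k$, so $j$ is a split monomorphism. We thus get a split monomorphism
\[ \beta := \alpha_{S} \circ (Uj \otimes S) \colon \Sigma^{t}S \otimes S \longrightarrow G(S), \qquad \epsilon_{S} \circ \beta \simeq i \otimes S. \]
The multiplication of $S$ splits $q \otimes S \colon S \to S \otimes S$, so $\pi_{0}(S \otimes S) \neq 0$. Hence $[\Sigma^{t}S,S] \cong \pi_{t}G(S) \neq 0$. As $S$ lies in the heart, this implies $t = 0$.

On $\pi_{0}$, the map $\epsilon_{S}$ is the restriction $\Hom(S,S) \to \Hom(L,S)$ along an epimorphism, so it is injective. Therefore $i \otimes S$ is injective on $\pi_{0}(S \otimes S)$, and in particular non-zero. Since $q \otimes S$ is a split monomorphism, $(qi) \otimes S$ is non-zero too. Thus $qi$ is a non-zero endomorphism of the simple object $S$, and so it is invertible.
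\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
We may assume $A \neq 0$. Let $t$ be the largest integer with $\pi_{t}A \neq 0$; then $t \geq 0$ and $A \in \cM_{\leq t}$. By Lemma~\ref{lem:tstr}(i), $\pi_{0}H_{t}(A) \cong \pi_{t}A$ is non-zero and finite-dimensional. By Lemma~\ref{lem:socle} there is a simple subobject $S \subseteq H_{t}(A)$, and $\pi_{0}S$ is finite-dimensional. The composite $\Sigma^{t}S \to \Sigma^{t}H_{t}(A) \to A$ is injective on $\pi_{t}$, hence non-zero. Proposition~\ref{propn:split} gives $t = 0$, so $A \in \cM^{\heartsuit}$.

Now let $A'$ be any non-zero direct summand of the module $A$. By Lemma~\ref{lem:socle} it has a simple subobject $S$. The inclusion $S \to A$ splits by Proposition~\ref{propn:split}, and hence so does $S \to A'$. Moreover, $\pi_{*}S = k$ in degree $0$ by Proposition~\ref{propn:onedim}. By induction on $\dim_{k}\pi_{*}A'$, we conclude that $A$ is a finite sum of discrete one-dimensional modules. Thus $A$ is discrete, and the commutative ring $\pi_{0}A$ is a direct sum of one-dimensional ideals. It is therefore a product of copies of $k$.
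\end{proof}

\subsection{Algebras over a Connective Base}\label{subsec:connective}

To deduce Theorem~\ref{thm:smooth} we use the following form of Nakayama's lemma:

\begin{lemma}\label{lem:nakayama}
Let $R$ be a connective commutative ring spectrum and $X$ a perfect $R$-module.
\begin{enumerate}[(i)]
\item If $X \otimes_{R} k = 0$ for every geometric point $R \to k$, then $X = 0$.
\item If $X \otimes_{R} k$ is discrete for every geometric point, then $X$ is finitely generated and projective.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X \neq 0$, it has a lowest non-zero homotopy group $\pi_{m}X$, and this is finitely generated over $\pi_{0}R$. The group $\pi_{m}(X \otimes_{R} k) \cong \pi_{m}X \otimes_{\pi_{0}R} k$ is then non-zero for some geometric point. This proves (i).

In case (ii), it also shows that both $X$ and its dual $X^{\vee}$ are connective. Choose a map $R^{\oplus s} \to X$ that is surjective on $\pi_{0}$. Its fibre $F$ is connective, so the boundary map $X \to \Sigma F$ lies in $\pi_{0}(X^{\vee} \otimes_{R} \Sigma F) = 0$. Hence $X$ is a retract of $R^{\oplus s}$.
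\end{proof}

\begin{cor}\label{cor:etale}
Let $R$ be connective and let $A$ be a proper $\E_{2}$-algebra over $R$. Suppose $A \otimes_{R} k$ satisfies the hypothesis of Theorem~\ref{thm:field} for every geometric point $R \to k$. Then $A$ is finite \'etale.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:field} and Lemma~\ref{lem:nakayama}(ii), $A$ is a finitely generated projective $R$-module. So $\pi_{0}A$ is a finite locally free commutative $\pi_{0}R$-algebra. Its geometric fibres are the \'etale algebras $\pi_{0}(A \otimes_{R} k)$, hence it is \'etale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
A finite \'etale algebra $A$ is proper. It is smooth because it is a retract of $A^{e}$ as a bimodule.

Conversely, suppose $A$ is smooth and proper. Then so is $A_{k} := A \otimes_{R} k$, for every geometric point. Since $A_{k}$ lies in the thick subcategory of bimodules generated by $A_{k} \otimes_{k} A_{k}$, any module $N \simeq A_{k} \otimes_{A_{k}} N$ lies in the thick subcategory generated by $A_{k} \otimes_{k} N$. So $N$ is perfect whenever $\pi_{*}N$ is finite-dimensional, and Corollary~\ref{cor:etale} applies.
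\end{proof}

\section{Dualizable Objects of the Higher Morita Category}\label{sec:dual}

In this section we show that fully dualizable $\E_{n}$-algebras satisfy the hypothesis of Corollary~\ref{cor:etale}. Duality data are hard to write down in Haugseng's model, so we use only their existence. In \S\ref{subsec:traces} we observe that the trace associated to a fully dualizable object preserves limits of $n$-morphisms. In \S\ref{subsec:top} we identify the relevant $\infty$-categories of $n$-morphisms with module categories, and in \S\ref{subsec:class} we conclude.

\subsection{Adjoints and Traces}\label{subsec:traces}

\begin{defn}
Let $x$ be an object of an $(\infty,m)$-category $\cX$, with $m \geq 1$. We define an $\infty$-category $\cX\angled{x}$ inductively: it is $\cX$ if $m = 1$, and $\cX(x,x)\angled{\id_{x}}$ if $m > 1$.
\end{defn}

This is a product-preserving functor of the pointed $(\infty,m)$-category $(\cX,x)$. In particular, $F \colon \cX \to \cY$ induces a functor $F\angled{x} \colon \cX\angled{x} \to \cY\angled{Fx}$. A natural equivalence $F \simeq F'$ identifies $F\angled{x}$ with $F'\angled{x}$, up to an equivalence of their targets.

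\begin{defn}
An $(\infty,m+1)$-category \emph{has adjoints} if its $i$-morphisms have left and right adjoints for $1 \leq i \leq m$. We call a $1$-morphism of an $(\infty,m+1)$-category $\cZ$ \emph{fully adjointable} if it is in the essential image of a functor $\cW \to \cZ$ where $\cW$ has adjoints.
\end{defn}

Recall from \cite[\S 2.3]{LurieCob} that an object $A$ of a symmetric monoidal $(\infty,n+1)$-category $\cV$ is \emph{$(n+1)$-dualizable} if it is in the essential image of a symmetric monoidal functor $\cW \to \cV$, where $\cW$ has adjoints and its objects have duals. Such an $A$ has a dual with fully adjointable evaluation and coevaluation. Invertible objects are $(n+1)$-dualizable, and both notions are preserved by symmetric monoidal functors.

\begin{lemma}\label{lem:adjoint}
Let $\cZ$ be an $(\infty,m+1)$-category with $m \geq 1$. Let $f \colon X \to Y$ and $g \colon Y \to Z$ be $1$-morphisms, with $g$ fully adjointable. Then the functor
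\[ g_{*}\angled{f} \colon \cZ(X,Y)\angled{f} \longrightarrow \cZ(X,Z)\angled{gf} \]
given by composition with $g$ has a left adjoint.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m = 1$, composition with a left adjoint of $g$ is left adjoint to $g_{*}$.

Suppose $m > 1$. Choose $\cW \to \cZ$ as in the definition, and let $r$ and $\eta \colon \id_{Y} \to rg$ be the images of a right adjoint and its unit in $\cW$. The adjunction gives an equivalence
\[ \cZ(X,Z)(gf,gf) \simeq \cZ(X,Y)(f,rgf), \qquad \phi \mapsto (r\phi) \circ (\eta f). \]
By the interchange law, this identifies $g_{*} \colon \cZ(X,Y)(f,f) \to \cZ(X,Z)(gf,gf)$ with composition with the $1$-morphism $\eta f$ of $\cZ(X,Y)$. The mapping $(\infty,m)$-categories of $\cW$ have adjoints, and $\eta f$ comes from one of them by way of precomposition with $f$. So $\eta f$ is fully adjointable. Now apply the inductive hypothesis to $\id_{f}$ and $\eta f$ in $\cZ(X,Y)$.
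\end{proof}

\begin{propn}\label{propn:trace}
Let $\cV$ be a symmetric monoidal $(\infty,n+1)$-category with unit $I$, where $n \geq 1$, and let $A$ be an $(n+1)$-dualizable object. Write $P \colon \cV(I,I) \to \cV(A,A)$ for the functor $v \mapsto \id_{A} \otimes v$. There is a functor $T \colon \cV(A,A) \to \cV(I,I)$ such that:
\begin{enumerate}[(i)]
\item The functors $\cV(I,A) \times \cV(A,I) \to \cV(I,I)$ given by $(f,g) \mapsto T(f \circ g)$ and by $(f,g) \mapsto g \circ f$ are equivalent.
\item The functors $T\angled{h}$ and $P\angled{v}$ preserve limits, for all $h$ and $v$.
\item If $A$ is invertible, then $T$ and $P$ are equivalences.
\end{enumerate}
\end{propn}

\begin{proof}
Let $B$ be a dual of $A$, with fully adjointable coevaluation $c \colon I \to A \otimes B$ and evaluation $e \colon B \otimes A \to I$. Let $\sigma \colon A \otimes B \to B \otimes A$ be the symmetry. Duality gives an equivalence
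\[ \Theta \colon \cV(A,A) \longrightarrow \cV(I,A \otimes B), \qquad h \mapsto (h \otimes B) \circ c. \]
We set $T(h) := e \circ \sigma \circ \Theta(h)$, and note that $\Theta P(v) \simeq c \circ v$. Up to equivalences, $T$ and $P$ are thus given by composition with $e$ and with $c$. Hence (ii) follows from Lemma~\ref{lem:adjoint}. If $A$ is invertible then $c$ and $e$ are equivalences, which gives (iii).

Part (i) is the cyclicity of the trace. Put $g' := (g \otimes B) \circ c \colon I \to B$. Then $\Theta(f \circ g) \simeq f \otimes g'$, and so
\[ T(f \circ g) \simeq e \circ (g' \otimes A) \circ f \simeq g \circ (A \otimes e) \circ (c \otimes A) \circ f \simeq g \circ f. \]
These identities are valid in any enriched symmetric monoidal category. Applying them to $\cV$, viewed as enriched in the homotopy category of $(\infty,n)$-categories, we see that they are equivalences of functors of $(f,g)$.
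\end{proof}

\subsection{The $\infty$-Categories of $n$-Morphisms}\label{subsec:top}

Here $R$ is any commutative ring spectrum and $n \geq 2$. We write $\cV := \fAlg_{n}(\Mod_{R})$, with unit $I = R$. By \cite[Corollary 5.42]{Hau}, $\cV$ is symmetric monoidal, and base change along a map $R \to R'$ induces a symmetric monoidal functor. Every object of $\cV$ is equivalent to one given by an $\E_{n}$-algebra.

By \cite[Theorem 5.49]{Hau}, for $\E_{n}$-algebras $X$ and $Y$ we have
\[ \cV(X,Y) \simeq \fAlg_{n-1}(\Bimod_{X,Y}(\Mod_{R})). \]
For an $\E_{n-1}$-algebra $f$ in $\Bimod_{X,Y}(\Mod_{R})$ we put $\cE(f) := \cV(X,Y)\angled{f}$. The objects of $\cE(f)$ are $n$-morphisms of $\cV$, and its morphisms are $(n+1)$-morphisms.

\begin{lemma}\label{lem:top}\
\begin{enumerate}[(i)]
\item $\cE(f)$ has small limits, and there is a forgetful functor $\cE(f) \to \Bimod_{X,Y}(\Mod_{R})$. The underlying $R$-module functor $u \colon \cE(f) \to \Mod_{R}$ is conservative and preserves limits.
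\item If $f$ is the unit of $\Bimod_{X,Y}(\Mod_{R})$, then $\cE(f) \to \Bimod_{X,Y}(\Mod_{R})$ is an equivalence.
\item For $f \colon X \to Y$ and $g \colon Y \to Z$, composition induces a functor $\cE(f) \times \cE(g) \to \cE(gf)$ whose composite with $u$ is $(M,N) \mapsto uM \otimes_{Y} uN$.
\item For $P$ as in Proposition~\ref{propn:trace}, the composite of $P\angled{\id_{I}} \colon \Mod_{R} \simeq \cE(\id_{I}) \to \cE(\id_{A})$ with $u$ is $A \otimes_{R} \blank$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\cD_{0} := \Mod_{R}$, $\cD_{1} := \Bimod_{X,Y}(\cD_{0})$ and $f_{1} := f$. Inductively let $\cD_{l+1} := \Bimod_{f_{l},f_{l}}(\cD_{l})$, and let $f_{l+1}$ be $f_{l}$ viewed as a bimodule over itself. Repeated use of \cite[Lemma 5.46 and Theorem 5.49]{Hau} gives $\cE(f) \simeq \cD_{n}$. Each forgetful functor $\cD_{l+1} \to \cD_{l}$ is monadic by \cite[Corollary 4.49]{Hau}, which proves (i). If $f_{l}$ is the unit of $\cD_{l}$, this functor is an equivalence by \cite[Corollary 4.50]{Hau}, and $f_{l+1}$ is again the unit. This proves (ii).

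For (iii) we use the definition of composition in \cite[\S 5.2]{Hau}. An $n$-morphism is an algebra for $(\Delta^{\op}_{/[1]})^{\times n}$, and $u$ evaluates it at $((0,1),\ldots,(0,1))$. The composite of $M$ and $N$ in the first direction is obtained by operadic left Kan extension along the inclusion $\Lambda^{\op}_{/[2]} \subseteq \Delta^{\op}_{/[2]}$ of the cellular maps in the first factor. Its underlying object is the value of this extension at $((0,2),(0,1),\ldots,(0,1))$, which is a colimit over
\[ (\Lambda^{\op}_{/[2]})^{\mathrm{act}}_{/(0,2)} \times \bigl((\Delta^{\op}_{/[1]})^{\mathrm{act}}_{/(0,1)}\bigr)^{\times (n-1)}. \]
All factors but the first have final objects, and the first receives a cofinal functor from $\Delta^{\op}$ by \cite[Lemma 4.17]{Hau}. The resulting simplicial object is the bar construction of $uM$ and $uN$ over the underlying algebra of their common face. That face is the degenerate cell on $Y$, so the colimit is $uM \otimes_{Y} uN$.

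Finally, the monoidal structure of \cite[\S 5.4]{Hau} is obtained by applying $\otimes_{R}$ to the values of these algebras. The identity $n$-morphism of $A$ has underlying object $A$, which gives (iv).
\end{proof}

\subsection{Finiteness and Classification}\label{subsec:class}

We need one standard fact about modules:

\begin{lemma}\label{lem:perfect}
Let $B$ be an associative $R$-algebra and $N$ a left $B$-module. If $\blank \otimes_{B} N \colon \RMod_{B} \to \Mod_{R}$ preserves limits, then $N$ is perfect.
\end{lemma}

\begin{proof}
By the adjoint functor theorem, the underlying functor to spectra is corepresented by a right $B$-module $Q$. The functor preserves colimits, so $Q$ is perfect. Evaluating at $B$ identifies $N$ with the dual of $Q$.
\end{proof}

\begin{propn}\label{propn:finite}
Let $R$ be a commutative ring spectrum, let $n \geq 2$, and let $A$ be an $\E_{n}$-algebra that is $(n+1)$-dualizable in $\fAlg_{n}(\Mod_{R})$.
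\begin{enumerate}[(i)]
\item $A$ is perfect over $R$.
\item A left $A$-module that is perfect over $R$ is perfect over $A$.
\item Suppose $A$ is invertible and $R \neq 0$. Then $A \neq 0$. Moreover, if $M$ is a right and $N$ a left $A$-module with $M \otimes_{A} N = 0$, then $N \otimes_{R} M = 0$.
\end{enumerate}
\end{propn}

\begin{proof}
By Proposition~\ref{propn:trace}(ii) and Lemma~\ref{lem:top}(i) and (iv), the functor $A \otimes_{R} \blank$ preserves limits. So (i) follows from Lemma~\ref{lem:perfect}.

Let $\rho \colon I \to A$ and $\lambda \colon A \to I$ be the $1$-morphisms given by the units of $\Bimod_{R,A}(\Mod_{R})$ and $\Bimod_{A,R}(\Mod_{R})$. By Lemma~\ref{lem:top}(ii) we have $\cE(\rho) \simeq \RMod_{A}$ and $\cE(\lambda) \simeq \LMod_{A}$. Composing in the two possible orders gives functors
\[ \gamma \colon \RMod_{A} \times \LMod_{A} \to \cE(\lambda\rho), \qquad \delta \colon \RMod_{A} \times \LMod_{A} \to \cE(\rho\lambda), \]
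and by Lemma~\ref{lem:top}(iii) these satisfy
\[ u\gamma(M,N) \simeq M \otimes_{A} N, \qquad u\delta(M,N) \simeq N \otimes_{R} M. \]
Now apply $\angled{(\rho,\lambda)}$ to the equivalence in Proposition~\ref{propn:trace}(i). We get $\gamma \simeq \tau \circ \delta$, where $\tau \colon \cE(\rho\lambda) \to \cE(\lambda\rho)$ is $T\angled{\rho\lambda}$ followed by an equivalence. The functor $\tau$ preserves limits.

If $N$ is perfect over $R$, then $u\delta(\blank,N)$ preserves limits. By Lemma~\ref{lem:top}(i) so does $\delta(\blank,N)$. Hence so does $u\tau\delta(\blank,N) \simeq \blank \otimes_{A} N$, and (ii) follows from Lemma~\ref{lem:perfect}.

If $A$ is invertible, then $\tau$ and $P\angled{\id_{I}}$ are equivalences. By Lemma~\ref{lem:top}(i), an object of any $\cE(f)$ is final if and only if $u$ takes it to $0$. Since $R$ is not final in $\Mod_{R}$, we get $A \neq 0$. Likewise $u\gamma(M,N) = 0$ implies $u\delta(M,N) = 0$, which proves (iii).
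\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
Suppose $A$ is $(n+1)$-dualizable. Then $A$ is proper by Proposition~\ref{propn:finite}(i). For every geometric point $R \to k$, the algebra $A_{k} := A \otimes_{R} k$ is $(n+1)$-dualizable in $\fAlg_{n}(\Mod_{k})$. By Proposition~\ref{propn:finite}(ii), its underlying $\E_{2}$-algebra satisfies the hypothesis of Theorem~\ref{thm:field}. Part (i) now follows from Corollary~\ref{cor:etale}.

Suppose $A$ is invertible. Then each $A_{k} \simeq k^{r}$ is invertible, so $r \geq 1$ by Proposition~\ref{propn:finite}(iii). If $r \geq 2$, two distinct factors of $k^{r}$ give modules $M$ and $N$ with $M \otimes_{A_{k}} N = 0$ and $N \otimes_{k} M \neq 0$, contradicting the same statement. Thus $r = 1$. The cofibre of $R \to A$ is therefore a perfect module that vanishes at every geometric point, and it is zero by Lemma~\ref{lem:nakayama}(i). The converse is clear.
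\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tqft}]
By \cite[Theorem A]{SSS}, $A$ is $(n+1)$-dualizable in $\mathfrak{u}\mathrm{Mor}_{n}(\Mod_{R})$ if and only if it is dualizable as a module over $\int_{S^{l-1} \times \RR^{n-l+1}}A$ for $0 \leq l \leq n$. The cases $l = 0,1$ say that $A$ is proper and smooth, so they imply that $A$ is finite \'etale by Theorem~\ref{thm:smooth}.

Conversely, a finite \'etale algebra is commutative, so these factorization homologies are the tensors of $A$ with the spheres $S^{l-1}$ in commutative $R$-algebras. Since $A \otimes_{A \otimes_{R} A} A \simeq A$, they are $R$ for $l = 0$, $A \otimes_{R} A$ for $l = 1$, and $A$ for $l \geq 2$. The module $A$ is perfect over each of these.

Finally, an invertible algebra is finite \'etale by the first part, hence commutative. By \cite[\S 2.5]{SVD}, a commutative algebra is invertible in $\mathfrak{u}\mathrm{Mor}_{n}$ if and only if its unit is an equivalence.
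\end{proof}

\begin{remark}
The converse of Theorem~\ref{thm:morita}(i) follows from the same computation in any model where Lurie's criterion is available; see \cite[Theorem A]{BV}. We have not given an independent proof of it in Haugseng's model, and we do not use it.
\end{remark}

\section{The Higher Brauer Groups}\label{sec:brauer}

We prove the vanishing theorem in \S\ref{subsec:vanishing} and discuss \'etale descent in \S\ref{subsec:descent}. In \S\ref{subsec:periodic} we turn to a periodic base.

\subsection{The Vanishing Theorem}\label{subsec:vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:brauer}]
For $n \geq 2$, Theorem~\ref{thm:morita}(ii) shows that every invertible object of $\fAlg_{n}(\Mod_{R})$ is equivalent to the unit. So $\fBr_{n}(R)$ is connected. The remaining claims follow from the equivalences $\Omega\fBr_{n}(R) \simeq \fBr_{n-1}(R)$.
\end{proof}

The result extends at once to non-affine bases:

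\begin{cor}
Let $\cC$ be a presentably symmetric monoidal $\infty$-category. Suppose $\cC$ has a jointly conservative family of colimit-preserving symmetric monoidal functors $\cC \to \Mod_{R_{\alpha}}$, with each $R_{\alpha}$ connective. Then $\fBr_{n}(\cC)$ is connected for all $n \geq 2$.
\end{cor}

\begin{proof}
If $A$ is invertible in $\fAlg_{n}(\cC)$, then its unit map becomes an equivalence in each $\Mod_{R_{\alpha}}$ by Theorem~\ref{thm:morita}(ii). So it is an equivalence.
\end{proof}

This applies, for example, to quasi-coherent sheaves on any scheme, or on any stack over connective commutative ring spectra.

\begin{remark}
The proof of Theorem~\ref{thm:morita}(ii) uses connectivity only through Lemma~\ref{lem:nakayama}(i). It therefore applies to every $R$ whose geometric points detect non-zero perfect modules. An example is the cochain algebra $C^{*}(X;k)$ of a space $X$ with coefficients in a field, whose perfect modules embed fully faithfully in local systems on $X$.
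\end{remark}

\subsection{\'Etale Descent}\label{subsec:descent}

\begin{proof}[Proof of Corollary~\ref{cor:descent}]
Descent for $\fBr_{n}$ would imply descent for $\fBr_{2} \simeq \Omega^{n-2}\fBr_{n}$, so we may take $n = 2$ in the first claim. Let $F'/F$ be an extension of finite fields of degree $d > 1$, with Galois group $G$. The derived Brauer group of a field is the classical one \cite{Toen}, so $\Br_{1}(F') = 0$. Together with Theorem~\ref{thm:brauer}, this shows that the only non-zero homotopy groups of the infinite loop space $\fBr_{2}(F')$ are
\[ \pi_{2} = \Z, \qquad \pi_{3} = (F')^{\times}, \]
where $G$ acts trivially on $\Z$.

We have $H^{s}(G;(F')^{\times}) = 0$ for all $s > 0$, by Hilbert's Theorem 90, the surjectivity of the norm, and periodicity. The homotopy fixed point spectral sequence therefore gives
\[ \pi_{0}\bigl(\fBr_{2}(F')^{hG}\bigr) \cong H^{2}(G;\Z) \cong \Z/d. \]
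But $\fBr_{2}(F)$ is connected, so $\fBr_{2}(F) \to \fBr_{2}(F')^{hG}$ is not an equivalence.

For $R = \RR$, the right-hand side of \eqref{eq:conj} is $H^{n}(\Z/2;\Z) \times H^{n+1}(\Z/2;\CC^{\times})$. For $n > 0$ even the two factors are $\Z/2$ and $0$, and for $n$ odd they are $0$ and $\Z/2$. The left-hand side is zero for $n \geq 2$.
\end{proof}

\begin{remark}
The groups in \eqref{eq:conj} do appear after sheafification. Let $R$ be an ordinary commutative ring and let $n \geq 1$. By Theorem~\ref{thm:brauer} and the local connectedness of $\fBr_{1}$, the sheafification of $\fBr_{n}$ on the small \'etale site of $R$ has only two non-zero homotopy sheaves: $\Z$ in degree $n$ and $\Gm$ in degree $n+1$. The group $\Gamma$ of components of its global sections thus lies in an exact sequence
\[ H^{n-1}_{\et}(R;\Z) \to H^{n+1}_{\et}(R;\Gm) \to \Gamma \to H^{n}_{\et}(R;\Z) \to H^{n+2}_{\et}(R;\Gm). \]
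For $n \geq 2$, no non-zero element of $\Gamma$ is represented by an $\E_{n}$-algebra over $R$.
\end{remark}

\subsection{A Periodic Example}\label{subsec:periodic}

Let $R = \CC[u^{\pm 1}]$ with $u$ in degree $2$. Let $C$ be the endomorphism algebra of the stabilized residue field in the $2$-periodic dg-category of matrix factorizations of $x^{3} \in \CC[x]$. We use the following results of Dyckerhoff \cite[\S 2.3 and \S\S 4--7]{Dyc}:
\begin{enumerate}[(a)]
\item $C$ is smooth and proper over $R$.
\item $C$-bimodules are equivalent to matrix factorizations, possibly of infinite rank, of $w = y^{3}-x^{3} \in \CC[x,y]$. The bimodule $C$ corresponds to the factorization $D = (y-x,\, x^{2}+xy+y^{2})$.
\item The endomorphisms of this bimodule have homotopy groups $\CC[u^{\pm 1}][x]/(x^{2})$, with $x$ in degree $0$.
\item The stabilized residue field is a compact generator of the category in (b). For a regular sequence $f_{1},f_{2}$ generating the ideal $(x,y)$ and an expression $w = f_{1}w_{1}+f_{2}w_{2}$, it is the tensor product of the factorizations $(f_{1},w_{1})$ and $(f_{2},w_{2})$.
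\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Let $A := \End_{C^{e}}(C)$. This is an $\E_{2}$-algebra by Deligne's conjecture \cite[\S 5.3.1]{HA}, and it has the stated homotopy groups by (c).

Apply (d) with $f_{1} = y-x$, $f_{2} = x$ and $w_{2} = 0$. We find that the stabilized residue field is, up to a shift, the cone of multiplication by $x$ on $D$. Hence $D$ is itself a compact generator, so $C$ is a compact generator of $\LMod_{C^{e}}$. It follows that $A$ is Morita equivalent to $C^{e}$ as an associative $R$-algebra. The algebra $C^{e}$ is smooth and proper by (a), and these properties are Morita invariant.
\end{proof}

\begin{remark}\label{rmk:trivial}
In the factorization-algebra model, this algebra $A$ is even equivalent to the unit object. To see this we use \cite[Theorem 2.26]{BJSS}, in the form recalled in \cite[\S 2.4]{SVD}. For $C$ smooth and proper, it says that the $1$-morphism $A \to R$ given by $C$ is invertible if and only if the following canonical maps are equivalences:
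\begin{align*}
A &\to \End_{C^{e}}(C), & \Hom_{C^{e}}(C,C^{e}) \otimes_{A} C &\to C^{e}, \\
C^{\op} \otimes_{A} C &\to \End_{R}(C), & C^{\vee} \otimes_{C \otimes_{A} C^{\op}} C &\to R.
\end{align*}

The first is an equivalence by definition. Since $C$ is a compact generator, the counit $\Hom_{C^{e}}(C,M) \otimes_{A} C \to M$ is an equivalence for every bimodule $M$. The second map is the case $M = C^{e}$. The third is the case $M = \End_{R}(C)$, made into a bimodule by left multiplication, for which $\Hom_{C^{e}}(C,M) \simeq \End_{C}(C) \simeq C^{\op}$. Given the third, the fourth is an equivalence because $C$ is a compact generator of $\Mod_{R}$.

Thus both parts of Corollary~\ref{cor:tqft} fail over $\CC[u^{\pm 1}]$, although the Brauer class of $A$ is zero.
\end{remark}

\end{document}
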